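\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\proj}{\mathbb P}
\newcommand{\A}{\mathscr A}
\newcommand{\Hd}{\mathscr H_d}
\newcommand{\Pc}{\mathscr P}
\newcommand{\Kc}{\mathscr K}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\title{Non pluripolar attracting sets of any codimension in $\proj^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Nous montrons qu'en dehors d'un ensemble pluripolaire d'endomorphismes de $\proj^k(\C)$, tout ensemble attractif de dimension non nulle vérifiant la condition géométrique de Dinh est non pluripolaire, quelle que soit sa codimension. Sa mesure d'équilibre est même d'énergie finie. Nous donnons aussi un critère homocline de non pluripolarité robuste, valable pour tout ensemble attractif, ce qui répond à une question de S.~Daurat.
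\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We prove that, outside a pluripolar set of endomorphisms of $\proj^k(\C)$, every attracting set of positive dimension satisfying Dinh's geometric condition is non pluripolar, whatever its codimension. Its equilibrium measure even has finite energy. We also give a homoclinic criterion for robust non pluripolarity, valid for any attracting set, which answers a question of S.~Daurat.
\end{abstract}

\section*{Introduction}

Let $\Hd$ be the space of holomorphic endomorphisms of $\proj^k=\proj^k(\C)$ of algebraic degree $d\geq2$; see \cite{DS} for their basic theory. When $k\geq 2$, a map $f\in\Hd$ may have a proper attracting set $\A$ with chaotic dynamics, and $\A$ need not be algebraic \cite{FW,JW,FS,R}. Under a geometric condition on the trapping region, recalled below as (D), T.C.~Dinh \cite{Di} attached to an attracting set of dimension $s$ a canonical positive closed current $\tau$ of bidimension $(s,s)$. He also obtained a mixing measure $\nu=\tau\wedge T^s$ of entropy $s\log d$, where $T$ is the Green current. J.~Taflin \cite{T1} later extended these constructions to all attracting sets.

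How large is $\A$ from the point of view of pluripotential theory? In codimension one, S.~Daurat \cite{Da} proved that $\A$ is non pluripolar when $f$ is of small topological degree on it, and that this holds for generic members of a family of small perturbations in $\proj^2$. Daurat and Taflin \cite{DT} extended the examples to codimension one in $\proj^k$ and proved that the potential of $\tau$ is then continuous. Taflin \cite{T2} found proper attractors with non empty interior in $\proj^2$.

In higher codimension, $\tau$ has no potential function to work with. Daurat showed that an attracting set of small topological degree may lie in a hyperplane, and she asked which hypothesis would ensure non pluripolarity \cite[\S5.4]{Da}. She also gave a Zariski dense example in $\proj^3$, and N.~Fakhruddin \cite{Fa} proved Zariski density for very general maps. Zariski density is a much weaker property, since it is shared by many entire curves. The recent results of Bianchi and He \cite{BH} do not apply either: they require entropy larger than $(k-1)\log d$, which does not occur on a proper attracting set \cite{T1}.

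Our main result is that non pluripolarity is the rule in every codimension.

\begin{theorem}\label{th main}
For all $k,d\geq2$ there is a pluripolar set $\mathscr E\subset\Hd$ with the following property. Let $f\in\Hd\setminus\mathscr E$, and let $\A$ be any attracting set of $f$ of dimension $1\leq s\leq k-1$ having a trapping region which satisfies \textup{(D)}. Then $\A$ is non pluripolar. Moreover, the equilibrium measure $\nu$ and the trace measure of $\tau$ have finite pluricomplex energy, so they charge no pluripolar set.
\end{theorem}

No assumption of hyperbolicity, of small topological degree or of closeness to a special map is made. The set $\mathscr E$ has Lebesgue measure zero. It cannot be empty, because of the algebraic examples and of those of \cite[\S4]{Da}.

Our second result supplies a hypothesis of the kind Daurat asked for. It concerns an individual map and does not require (D).

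\begin{theorem}\label{th crit}
Let $f\in\Hd$ and let $\A$ be an attracting set with trapping region $U$. Assume that $\A$ contains a saddle point whose regular homoclinic points do not lie in a germ of hypersurface of its stable manifold \textup{(}Definition \ref{def gp}\textup{)}. Then $\A$ is non pluripolar, and so is $\bigcap_n g^n(U)$ for every $g\in\Hd$ close to $f$.
\end{theorem}

The hypothesis can often be checked on a single orbit. We deduce that the maps of $\proj^3$ used by Daurat for her Zariski dense example have a non pluripolar attracting set, for all small parameters outside countably many curves. We also obtain, for all $1\leq s\leq k-1$, non pluripolar attractors of dimension $s$ whose Hausdorff dimension is arbitrarily close to the smallest possible value $2s$.

To prove Theorem \ref{th main}, we show that averages of Vandermonde determinants depend plurisubharmonically on the map. We then deform $f$ to one explicit rational map, which is not an endomorphism, and estimate them there. The first idea goes back to Yamaguchi's theorem on the subharmonicity of logarithmic capacity \cite{Y}. Plurisubharmonic variation and the deformation along the fibres come from the structural discs of \cite{Di,DS}; see also \cite{T1} for Lyapunov exponents. Pluripolar exceptional sets arise in a similar way for birational maps in \cite{BD,dTV}. The passage from determinants to energy rests on \cite{BB,BBGZ}; compare \cite{BL}. The combination of compactness with Siu's theorem in the proof of Theorem \ref{th crit} is familiar from equidistribution problems \cite{DS}, and Lemma \ref{lem split} adapts the cone splitting argument of geometric measure theory.

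We do not determine $\mathscr E$, and we do not prove genericity without (D).

The paper is organized as follows. Section 1 contains preliminaries. Theorem \ref{th crit} is proved in Section 2 and Theorem \ref{th main} in Section 3; these two sections are independent. Section 4 gives the examples, and Section 5 some open problems.

\section{Preliminaries}

\subsection{Attracting sets and attractors}
An open set $U$ is a \emph{trapping region} if $f(\overline U)\subset U$. The compact set $\A=\bigcap_n f^n(U)$ is then an \emph{attracting set}. It is an \emph{attractor} if $f|_\A$ is topologically mixing. Following \cite{Da}, the \emph{dimension} of $\A$ is the largest $s$ such that $\A$ supports a non zero positive closed current of bidimension $(s,s)$. We write $m=k-s$.

Let $1\leq s\leq k-1$. Choose homogeneous coordinates $[x:t]$, with $x\in\C^{s+1}$ and $t\in\C^m$, and put $I=\{x=0\}$ and $J=\{t=0\}$. On $\proj^k\setminus I$, set $\pi[x:t]=[x]\in\proj^s$ and $\sigma_\theta[x:t]=[x:\theta t]$. Dinh's condition is that, in some such coordinates,
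\begin{equation}
U\cap I=\emptyset,\qquad J\subset U,\qquad \sigma_\theta(U)\subset U\ \text{ for } 0\leq\theta\leq1. \tag{D}
\end{equation}
In this case $\A$ has dimension $s$ \cite[\S1]{Da}.

\begin{theorem}[Dinh \cite{Di}]\label{th dinh}
Let $U$ be a trapping region for $f\in\Hd$ satisfying \textup{(D)}. There is a positive closed current $\tau$ of mass $1$, supported in $\A$, such that $d^{-sn}(f^n)_*S\to\tau$ for every continuous positive closed $(m,m)$-form $S$ of mass $1$ with compact support in $U$.
\end{theorem}

We may always assume that $\overline U\cap I=\emptyset$. Indeed, choose an open set $V$ with $f(\overline U)\cup J\subset V\Subset U$, and replace $U$ by $\bigcup_{0<\theta\leq1}\sigma_\theta(V)$. This changes neither $\A$ nor $\tau$.

\subsection{Pluri-potential theory}
We refer to \cite{De} for standard facts. Countable unions of pluripolar sets are pluripolar. We shall use the following theorem of Bedford and Taylor \cite{BT}. Let $(\psi_n)$ be psh functions on a connected manifold, locally uniformly bounded above, and let $\psi=\limsup\psi_n$. Then the upper semicontinuous regularization $\psi^*$ is psh or identically $-\infty$, and $\{\psi<\psi^*\}$ is pluripolar.

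For a psh function $u\not\equiv-\infty$ on a domain of $\C^b$, put
\[
M_u(a,r)=\sup_{B(a,r)}u,\qquad \osc_u(a,r)=M_u(a,2r)-M_u(a,r).
\]
The function $M_u(a,r)$ is convex and non decreasing in $\log r$. Hence $\osc_u(a,r)$ is non decreasing in $r$. As $r\to0$, it tends to $\log2$ times the Lelong number of $u$ at $a$. Convexity also gives
\begin{equation}\label{eq three}
M_u(a,r')\geq M_u(a,r)-\osc_u(a,r)\log_2(r/r')\qquad(0<r'\leq r).
\end{equation}
By Hartogs' lemma, $M_u(a,r)$ is continuous in $(u,a)$ for the $L^1_{loc}$ topology, as long as the closed ball lies in the domain.

Let $\omega$ be the Fubini--Study form of mass $1$. For a smooth $\omega$-psh function $u$ and a probability measure $\eta$ on $\proj^k$, set
\[
E(u)=\frac1{k+1}\sum_{j=0}^k\int u\,(\omega+dd^cu)^j\wedge\omega^{k-j},\qquad
E^*(\eta)=\sup_u\Big(E(u)-\int u\,d\eta\Big).
\]
The number $E^*(\eta)$ is the \emph{pluricomplex energy} of $\eta$. By decreasing approximation, the supremum is unchanged if singular functions are allowed. If $E^*(\eta)<\infty$, then $\eta$ charges no pluripolar set, and it is the Monge--Ampère measure of an $\omega$-psh function of finite energy \cite{BBGZ}.

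For a homogeneous polynomial $Q$ of degree $\ell$ on $\C^{k+1}$, write $\|Q\|([z])=|Q(z)|/|z|^\ell$. Let $e_1,\dots,e_N$, where $N=N_\ell$, be a basis of these polynomials which is orthonormal for $\int\|Q\|^2\omega^k$. Put $\Delta_\ell(z_1,\dots,z_N)=\det(e_i(z_j))$, and define $\|\Delta_\ell\|$ on $(\proj^k)^N$ in the same way.

\begin{theorem}[Berman--Boucksom {\cite[Corollary A]{BB}}]\label{th BB}
For every smooth $\omega$-psh function $u$,
\[
\lim_{\ell\to\infty}\ \max_{(\proj^k)^N}\Big(\frac1{\ell N}\log\|\Delta_\ell\|(z_1,\dots,z_N)-\frac1N\sum_ju(z_j)\Big)=-E(u).
\]
\end{theorem}

\begin{lemma}\label{lem transfer}
Let $\tau$ be a positive closed current of bidimension $(s,s)$ and mass $1$. Let $\alpha,\beta$ be positive $(1,1)$-currents defined near its support, both of the form $\omega+dd^c(\text{continuous function})$. Then $\tau\wedge\alpha^s$ has finite energy if and only if $\tau\wedge\beta^s$ does.
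\end{lemma}

\begin{proof}
Write $\alpha-\beta=dd^cg$ with $g$ continuous, and put $R_j=\tau\wedge\alpha^j\wedge\beta^{s-1-j}$. Then $\tau\wedge\alpha^s-\tau\wedge\beta^s=\sum_{j<s}dd^c(gR_j)$. For $u$ smooth and $\omega$-psh,
\[
\int u\,dd^c(gR_j)=\int g\,(\omega+dd^cu)\wedge R_j-\int g\,\omega\wedge R_j .
\]
Both terms are integrals of $g$ against probability measures on the support of $\tau$. So the integrals of $u$ against $\tau\wedge\alpha^s$ and $\tau\wedge\beta^s$ differ by at most $2s\max|g|$, independently of $u$.
\end{proof}

\section{Saddle points in general position on an attracting set}

In this section we introduce the hypothesis of Theorem \ref{th crit}, give a way to check it, and prove the theorem.

We call a periodic point $p$ a \emph{saddle} if its multipliers are non zero, none has modulus $1$, and there are some on each side of the unit circle. Replacing $f$ by an iterate does not change $\A$, so we assume that $p$ is fixed. A \emph{homoclinic orbit} is a sequence $(q_j)_{j\in\mathbb Z}$ with $f(q_j)=q_{j+1}$ and $q_j\to p$ as $j\to\pm\infty$. It is \emph{regular} if it avoids the critical set and if, for large $j$, the image under $f^{2j}$ of the germ of $W^u_{loc}(p)$ at $q_{-j}$ is transverse to $W^s_{loc}(p)$.

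\begin{defi}\label{def gp}
Let $K_p$ be the set of points of $W^s_{loc}(p)$ which belong to a regular homoclinic orbit. The saddle $p$ is \textbf{in general position} if no non zero germ of holomorphic function on $W^s_{loc}(p)$ at $p$ vanishes on $K_p$ near $p$.
\end{defi}

If the stable multipliers $\mu_1,\dots,\mu_b$ are multiplicatively independent, then $f$ is diagonal and linear in suitable coordinates on $W^s_{loc}(p)$, by Poincaré's theorem.

\begin{prop}\label{prop one orbit}
Assume that the stable multipliers are multiplicatively independent, and that some $q\in K_p$ has all its linearizing coordinates non zero. Then $p$ is in general position.
\end{prop}

\begin{proof}
Let $h=\sum h_\alpha t^\alpha$ vanish on $K_p$ near $p$. We may replace $q$ by a large iterate. For $|\zeta|<1$,
\[
0=\sum_{n\geq0}h(f^n(q))\zeta^n=\sum_\alpha\frac{h_\alpha q^\alpha}{1-\mu^\alpha\zeta}.
\]
The last series is meromorphic on $\C$, and the points $\mu^{-\alpha}$ are distinct. All residues must vanish, so $h=0$.
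\end{proof}

We now fix a saddle $p\in\A$ in general position. Choose local coordinates $(x,t)\in\C^a\times\C^b$ at $p$ in which $W^u_{loc}=\{t=0\}$ and $W^s_{loc}=\{x=0\}$. Write $f=(f_1,f_2)$ and $Df(p)=(A_u,A_s)$. After passing to an iterate, $\|A_u^{-1}\|<1/8$ and $\|A_s\|<1/8$. Fix $0<\kappa<1/(2\|A_s^{-1}\|)$. After rescaling, the box $\{|x|\leq1,\ |t|\leq1\}$ lies in $U$, and $\|Df-Df(p)\|<\kappa/10$ on it. All this remains true for $g$ close to $f$, in adapted coordinates depending continuously on $g$.

Let $B_r$ be the ball of radius $r$ about $0$ in $\C^b$, and let $B=B_1$. A \emph{vertical graph} is a set $\Sigma=\{x=\gamma(t)\}$, where $\gamma$ is holomorphic on $B$ and its \emph{size} $\|\gamma\|=\sup|\gamma|$ is at most $1$. We identify $\Sigma$ with $B$. By Cauchy's estimate, $\|D\gamma\|\leq2\|\gamma\|$ on $B_{1/2}$.

Since $f_1(0,t)=0$ and $|f_2(x,t)|\leq|t|/4$, the map
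\[
x\mapsto x+A_u^{-1}\big(\gamma(f_2(x,t))-f_1(x,t)\big)
\]
is a contraction of the ball $\{|x|\leq\|\gamma\|/2\}$, for each $t\in B$. Its fixed point defines a vertical graph of size at most $\|\gamma\|/2$ which $f$ sends into $\Sigma$. We call it the \emph{pull-back} of $\Sigma$. The induced map $\psi:B\to B$ fixes $0$ and satisfies $\|D\psi-A_s\|\leq\kappa$ on $B_{1/2}$. Hence
\begin{equation}\label{eq psi}
\psi(B)\subset B_{1/4},\qquad \psi(B_r)\supset B_{\kappa r}\quad(r\leq1/2).
\end{equation}
The same holds for $g$ close to $f$.

For $v\not\equiv-\infty$ psh and bounded above on $B$, write $\osc v=\sup_Bv-\sup_{B_{1/2}}v$. The next lemma says that, by following a well chosen homoclinic orbit backwards, we can halve the oscillation at a proportional cost.

\begin{lemma}\label{lem move}
There are $\delta,C>0$ such that the following holds for every $g$ close to $f$. Let $\Sigma$ be a vertical graph of size at most $\delta$, and let $v\not\equiv-\infty$ be psh and bounded above on $\Sigma$. Then there are $j\geq1$ and a vertical graph $\Sigma'$ of size at most $\delta$ such that $g^j(\Sigma')\subset\Sigma$, and such that $v'=v\circ g^j|_{\Sigma'}$ satisfies
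\[
\osc v'\leq\tfrac12\osc v,\qquad \sup v'\geq\sup v-C\osc v .
\]
\end{lemma}

\begin{proof}
If $\osc v=0$, then $v$ is constant and the pull-back of $\Sigma$ works. Otherwise we normalize $v$ so that $\sup_Bv=0$ and $\osc v=1$. It then belongs to
\[
\Kc=\{v\text{ psh on }B\ ;\ v\leq0,\ \textstyle\sup_{B_{1/2}}v=-1\},
\]
which is compact in $L^1_{loc}$. Define $\varepsilon$ by $\varepsilon\log_2(1/\kappa)=1/4$.

Let $v\in\Kc$. By Siu's theorem \cite{Siu}, the points where its Lelong number is at least $\varepsilon/\log2$ form a proper analytic subset of $B$. As $p$ is in general position, there are $q\in K_p\cap B_{1/4}$ and $r>0$ with $\osc_v(q,r)<\varepsilon$. This inequality is open in $(v,q)$. By compactness of $\Kc$, we find a finite set $K_0\subset K_p\cap B_{1/4}$ and $r_0\in(0,1/8)$ such that every $v\in\Kc$ admits a point $q\in K_0$ with $\osc_v(q',r_0)\leq\varepsilon$ whenever $|q'-q|\leq r_0$. By compactness again, $M_v(q',r_0)\geq-C_0$ with $C_0$ uniform. Thus \eqref{eq three} gives
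\begin{equation}\label{eq low}
M_v(q',r)\geq-C_0-\varepsilon\log_2(1/r)\qquad(|q'-q|\leq r_0,\ \ 0<r\leq1/2).
\end{equation}

Let $(q_j)$ be a regular homoclinic orbit with $q_0=q\in K_0$. For large $j$, the germ of $f^{-j}(W^s_{loc})$ at $q_{-j}$ is smooth and transverse to $W^u_{loc}$. Apply the inclination lemma \cite{KH} to the local inverse of $f$ at $p$. For some $j_0\geq1$, which we take to be the same for all $q\in K_0$, this germ extends to a graph over a neighbourhood of $\overline B$ of size less than $1/2$. The map $f^{j_0}$ is locally invertible along this graph and sends it into $\{0\}\times B_{1/4}$.

By the implicit function theorem, this configuration is stable. So there are $\delta>0$ and $c\in(0,1/2)$ with the following property. If $g$ is close to $f$ and $\Sigma$ has size at most $\delta$, there is a vertical graph $\Sigma_{j_0}$ which $g^{j_0}$ sends into $\Sigma$, and the induced map $\varphi_{j_0}:B\to B_{1/2}$ satisfies
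\[
q':=\varphi_{j_0}(0)\in B(q,r_0),\qquad\varphi_{j_0}(B_r)\supset B(q',cr)\quad(r\leq1/2).
\]

Now take the point $q\in K_0$ associated with $v$. Let $\Sigma_j$, for $j\geq j_0$, be the successive pull-backs of $\Sigma_{j_0}$. The size of $\Sigma_j$ is at most $2^{j_0-j}$. Let $\varphi_j:B\to B$ be the map induced by $g^j:\Sigma_j\to\Sigma$. By \eqref{eq psi},
\[
\varphi_{j+1}(B)\subset\varphi_j(B_{1/2}),\qquad\varphi_j(B)\supset B(q',c\kappa^j).
\]
Put $a_j=\sup_Bv\circ\varphi_j\leq0$. These inclusions and \eqref{eq low} give
\[
\osc(v\circ\varphi_j)\leq a_j-a_{j+1},\qquad a_j\geq-C_1-j/4,
\]
with $C_1$ independent of $v$, $\Sigma$ and $g$.

Choose $j_1\geq j_0$ with $2^{j_0-j_1}\leq\delta$, and then $j_2>j_1$ with $C_1+j_2/4\leq(j_2-j_1)/2$. We get
\[
\sum_{j_1\leq j<j_2}\osc(v\circ\varphi_j)\leq-a_{j_2}\leq(j_2-j_1)/2 .
\]
So one of these oscillations is at most $1/2$. The corresponding graph $\Sigma'=\Sigma_j$ works, with $C=C_1+j_2/4$.
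\end{proof}

\begin{proof}[Proof of Theorem \ref{th crit}]
Let $g$ be close to $f$, and suppose that $\A_g=\bigcap g^n(U)$ is pluripolar. By Josefson's theorem, there is a psh function $u\not\equiv-\infty$ on a neighbourhood of the box which equals $-\infty$ on $\A_g$. Choose $x_0$ with $|x_0|\leq\delta$ such that $u\not\equiv-\infty$ on $\Sigma^0=\{x_0\}\times B$, and put $v_0=u|_{\Sigma^0}$.

Apply Lemma \ref{lem move} repeatedly. We obtain vertical graphs $\Sigma^n\subset U$ and integers $N_n\to\infty$ with $g^{N_n}(\Sigma^n)\subset\Sigma^0$. The functions $v_n=u\circ g^{N_n}|_{\Sigma^n}$ satisfy
\[
\osc v_n\leq2^{-n}\osc v_0,\qquad\sup v_n\geq\sup v_0-2C\osc v_0 .
\]
So there are points $z_n\in\Sigma^0\cap g^{N_n}(U)$ at which $u$ is bounded below. Any cluster point $z$ of $(z_n)$ belongs to $\A_g$, and $u(z)>-\infty$ by upper semicontinuity. This is a contradiction.
\end{proof}

\section{Generic attracting sets in $\proj^k$}

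We first prove Theorem \ref{th main} for a fixed trapping region.

\begin{theorem}\label{th fixed}
Let $U$ be an open set satisfying \textup{(D)}, with $\overline U\cap I=\emptyset$, and let $\mathscr W=\{f\in\Hd\,;\,f(\overline U)\subset U\}$. For $f\in\mathscr W$ outside a pluripolar set, the measures $\tau\wedge T^s$ and $\tau\wedge\omega^s$ have finite energy.
\end{theorem}

\begin{proof}
There are four steps. We enlarge $\mathscr W$ to a connected parameter space, define psh functions on it, bound them from below at one parameter, and conclude.

\medskip
\textbf{Step 1.} A connected parameter space.
\medskip

Consider the maps $F=(P,Q):\C^{k+1}\to\C^{s+1}\times\C^m$ given by homogeneous polynomials of degree $d$, up to a scalar. Let $\Pc$ be the set of those which do not vanish over $\overline U$ and whose induced map $f$ sends $\overline U$ into $U$. We allow $f$ to have indeterminacy points outside $\overline U$. The set $\Pc$ is open in a projective space, and $\mathscr W$ is open in $\Pc$.

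We claim that $\Pc$ is connected. If $(P,Q)\in\Pc$, then $P$ does not vanish over $\overline U$, because $U\cap I=\emptyset$. By (D), the two paths
\[
\theta\mapsto(P,\theta Q),\qquad\theta\mapsto(P(x,\theta t),0),\qquad0\leq\theta\leq1,
\]
lie in $\Pc$. Together they join $(P,Q)$ to $(P(x,0),0)$. Since $J\subset U$, the map $P(x,0)$ defines an endomorphism of $\proj^s$. Conversely, every endomorphism of $\proj^s$ of degree $d$ gives in this way a point of $\Pc$. These endomorphisms form a connected set, which proves the claim.

As $\Pc$ is open, for small $\varepsilon>0$ it contains the map
\[
F_0(x,t)=\big(x_0^d,\dots,x_s^d,\ \varepsilon x_0^{d-1}(x_1+t_m),\ \varepsilon x_0^{d-1}t_1,\dots,\varepsilon x_0^{d-1}t_{m-1}\big).
\]
We fix $\varepsilon$ in Step 3.

\medskip
\textbf{Step 2.} Plurisubharmonic functions on $\Pc$.
\medskip

For a linear map $a:\C^{s+1}\to\C^m$, put $\iota_a[x]=[x:ax]$. Let $\rho$ be a smooth probability measure on the space of these maps, supported so close to $0$ that the planes $\iota_a(\proj^s)$ lie in $U$. Since $(a,x)\mapsto\iota_a(x)$ is a submersion, $S=\int[\iota_a(\proj^s)]\,d\rho(a)$ is a smooth positive closed form. It has mass $1$ and compact support in $U$.

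For $F\in\Pc$, the map $h=\pi\circ f^n\circ\iota_a$ is an endomorphism of $\proj^s$ of algebraic degree $d^n$. Counting multiplicities, put
\[
\lambda_{F,n,a,x}=d^{-sn}\sum_{h(y)=x}\delta_{f^n(\iota_a(y))}.
\]
This is a probability measure on $U\cap\pi^{-1}(x)$, and it depends continuously on $(F,a,x)$.

Let $T_0=dd^c\log\max_i|x_i|$ on $\proj^s$. The measure $\mu_0=T_0^s$ is the Haar measure of the torus $\{|x_0|=\dots=|x_s|\}$. Define
\[
\eta_{F,n}=\iint\lambda_{F,n,a,x}\,d\rho(a)\,d\mu_0(x).
\]
For $F\in\mathscr W$ we have $\eta_{F,n}=d^{-sn}(f^n)_*S\wedge\pi^*T_0^s$. Indeed, if $T_0$ is replaced by a smooth form, this is the change of variables formula. The identity passes to the limit when the potential of $T_0$ is approximated uniformly by smooth psh functions. As that potential is continuous, Theorem \ref{th dinh} then yields
\begin{equation}\label{eq conv}
\eta_{F,n}\longrightarrow\eta_F:=\tau\wedge\pi^*T_0^s\qquad(F\in\mathscr W).
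\end{equation}

Writing $z_j=(x^{(j)},t^{(j)})$, define a continuous function on $(\proj^k\setminus I)^N$ by
\[
\phi_\ell=\max\Big\{\frac1{\ell N}\log\frac{|\Delta_\ell(z_1,\dots,z_N)|}{\prod_j|x^{(j)}|^\ell},\ -\ell\Big\}.
\]
Since $\overline U\cap I=\emptyset$, there is a constant $C_U$ such that, on $\overline U^N$,
\begin{equation}\label{eq compare}
\frac1{\ell N}\log\|\Delta_\ell\|\leq\phi_\ell\leq\max\Big\{\frac1{\ell N}\log\|\Delta_\ell\|+C_U,\ -\ell\Big\}.
\end{equation}
By Theorem \ref{th BB} with $u=0$, the $\phi_\ell$ are uniformly bounded above there. Set
\[
\Psi_{\ell,n}(F)=\int\phi_\ell\;d\eta_{F,n}^{\otimes N}.
\]

\begin{lemma}\label{lem psh}
The function $\Psi_{\ell,n}$ is continuous and psh on $\Pc$.
\end{lemma}

\begin{proof}
Fix $a_1,\dots,a_N$ and points $b_1,\dots,b_N$ of $\proj^s$. It suffices to show that $F\mapsto\int\phi_\ell\,d\bigotimes_j\lambda_{F,n,a_j,b_j}$ is psh, since $\Psi_{\ell,n}$ is an average of these continuous functions.

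Near $b_j$, choose a holomorphic lift from $\proj^s$ to $\C^{s+1}$ which has norm $1$ at $b_j$. It determines a lift of the points of $\proj^k\setminus I$ lying above. With these lifts, $\tilde\phi=\max\{(\ell N)^{-1}\log|\Delta_\ell|,-\ell\}$ is continuous and psh, and it equals $\phi_\ell$ above $(b_1,\dots,b_N)$. Consider the continuous function
\[
(F,b_1',\dots,b_N')\mapsto\int\tilde\phi\;d\bigotimes_j\lambda_{F,n,a_j,b'_j}.
\]
Outside the proper analytic set where some $b_j'$ is a critical value of the corresponding map $h$, it is locally a finite average of compositions of $\tilde\phi$ with holomorphic maps. It is therefore psh there, and hence everywhere by continuity. It remains to restrict it to $b'_j=b_j$.
\end{proof}

\textbf{Step 3.} A lower bound at $F_0$.
\medskip

Work in the chart $x_0=1$, with coordinates $w=(x_1,\dots,x_s)$ and $y_i=\varepsilon^{-i}t_i$. Put $r=\varepsilon^m$. The map $F_0$ raises each $w_i$ to the power $d$, and its $m$-th iterate acts on the fibres by
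\[
y\mapsto(w_1^{d^{m-1}},\dots,w_1^d,w_1)+ry .
\]
Hence $\eta_{F_0,n}$ converges to the law $\eta_0$ of the following random point $(w,y)$. Choose $w$ according to $\mu_0$, and put $\zeta_0=w_1$. Choose $\zeta_{n+1}$ uniformly among the $d$-th roots of $\zeta_n$, successively for $n\geq 0$. Finally set
\[
\xi_j=(\zeta_{jm+1},\dots,\zeta_{jm+m}),\qquad y=\sum_{j\geq0}r^j\xi_j .
\]
Given $w,\xi_0,\dots,\xi_{j-1}$, the vector $\xi_j$ is uniformly distributed in $X(\zeta_{jm})$, where
\[
X(\zeta)=\{c\in\C^m\ ;\ c_1^d=\zeta,\ c_2^d=c_1,\ \dots,\ c_m^d=c_{m-1}\},\qquad|\zeta|=1 .
\]
This set has $d^m$ points. It spans $\C^m$ affinely, because for each $i$ it contains two points whose coordinates first differ at the $i$-th place.

\begin{lemma}\label{lem split}
There are $\theta<1$ and $r_0>0$ with the following property. Let $0<r\leq r_0$ and $R=r^{-1/2}$. For every psh function $u\not\equiv-\infty$ on $\C^m$ and every $|\zeta|=1$,
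\[
d^{-m}\sum_{\xi\in X(\zeta)}\osc_u(\xi,rR)\leq\theta\,\osc_u(0,R).
\]
\end{lemma}

\begin{proof}
Otherwise there are $r_n\to0$, $u_n$ and $\zeta^{(n)}\to\zeta$ for which the inequality fails with $\theta=1-1/n$. If $\osc_{u_n}(0,R_n)$ were zero, $u_n$ would be constant on $B(0,2R_n)$ and both sides would vanish. So we can normalize by $\osc_{u_n}(0,R_n)=\log2$ and $M_{u_n}(0,1)=0$. By convexity, $u_n\leq\log^+|y|$ on $B(0,R_n)$. A subsequence converges in $L^1_{loc}$ to a psh function $u\not\equiv-\infty$ with $u\leq\log^+|y|$.

Let $\xi^{(n)}\in X(\zeta^{(n)})$ tend to $\xi\in X(\zeta)$. For fixed $\delta>0$ and large $n$,
\[
\osc_{u_n}(\xi^{(n)},r_nR_n)\leq\osc_{u_n}(\xi^{(n)},\delta)\longrightarrow\osc_u(\xi,\delta).
\]
Letting $\delta\to0$, we see that the average of the Lelong numbers of $u$ over $X(\zeta)$ is at least $1$. The growth of $u$ bounds each of them by $1$, so they are all equal to $1$.

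For $\xi\in X(\zeta)$ and $v\in\C^m\setminus\{0\}$, the function $c\mapsto u(\xi+cv)-\log|c|$ is then subharmonic and bounded above on $\C^*$. It is therefore constant, possibly $-\infty$. In other words, the homothety of centre $\xi$ and ratio $c$ adds $\log|c|$ to $u$. Compose it with the homothety of centre $\xi'\in X(\zeta)$ and ratio $1/c$. We find that $u$ is invariant under translation by $(1-1/c)(\xi'-\xi)$, for every $c\neq0$. These translations generate $\C^m$, so $u$ is constant. This contradicts the positivity of its Lelong numbers.
\end{proof}

Fix $\varepsilon$ so small that $F_0\in\Pc$, $r\leq r_0$ and $R=r^{-1/2}\geq4\sqrt m$.

\begin{lemma}\label{lem PB}
There is $C>0$ such that every homogeneous polynomial $Q$ of degree $\ell\geq1$ satisfies
\[
\int\log\|Q\|\,d\eta_0\geq\log\max_{\proj^k}\|Q\|-C\ell .
\]
\end{lemma}

\begin{proof}
Let $u\not\equiv-\infty$ be psh on $\C^m$. Put $o=\osc_u(0,R)$, and let $|\xi|\leq R/4$. By \eqref{eq three},
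\[
M_u(\xi,R/2)\geq M_u(0,R/4)\geq M_u(0,R)-2o .
\]
Also $M_u(\xi,R)\leq M_u(0,R)+o$, so $\osc_u(\xi,R/2)\leq3o$. Using \eqref{eq three} once more, we get
\begin{equation}\label{eq loss}
M_u(\xi,rR)\geq M_u(0,R)-C_1\osc_u(0,R),\qquad C_1=2+3\log_2(1/r).
\end{equation}

Let $q(w,y)$ be the expression of $Q$ in our chart. Fix $w$ with $q(w,\cdot)\not\equiv0$, and take $u=\ell^{-1}\log|q(w,\cdot)|$. Define random functions by $u_0=u$ and $u_{j+1}(y')=u_j(\xi_j+ry')$, and put $o_j=\osc_{u_j}(0,R)$. The logarithmic growth of $u$ gives $o_0\leq\log2$. Since $o_{j+1}=\osc_{u_j}(\xi_j,rR)$, Lemma \ref{lem split} gives $\mathbb E(o_j\mid w)\leq\theta^j\log2$.

By \eqref{eq loss}, $M_{u_{j+1}}(0,R)\geq M_{u_j}(0,R)-C_1o_j$. The number $M_{u_j}(0,R)$ is the supremum of $u$ on a ball which shrinks to the random point $y$. By upper semicontinuity, $u(y)\geq M_u(0,R)-C_1\sum_jo_j$. Therefore
\[
\mathbb E\big(\log|q(w,y)|\ \big|\ w\big)\geq\max_{|y'|\leq R}\log|q(w,y')|-C_2\ell .
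\]

Let $(w^0,y^0)$ maximize $|q|$ on the product of the torus and of $\overline{B(0,R)}$. By Jensen's formula, a polynomial $q_1$ of degree at most $\ell$ in one variable satisfies $\int_{|c|=1}\log|q_1|\geq\log\max_{|c|=1}|q_1|-\ell\log2$, for the Haar measure. Applying this in each variable $w_i$, we get
\[
\int\log|q|\,d\eta_0\geq\int\log|q(w,y^0)|\,d\mu_0(w)-C_2\ell\geq\log|q(w^0,y^0)|-C_3\ell .
\]
By Cauchy's estimates on the coefficients, $\max\|Q\|\leq C_4^\ell|q(w^0,y^0)|$. Finally, $\log\|Q\|=\log|q|+O(\ell)$ on the support of $\eta_0$.
\end{proof}

The determinant $\Delta_\ell$ is homogeneous of degree $\ell$ in each of its $N$ arguments. Apply Lemma \ref{lem PB} to the arguments one after the other, each time replacing the integrated argument by the corresponding coordinate of a point where $\|\Delta_\ell\|$ is maximal. This gives
\[
\int\log\|\Delta_\ell\|\,d\eta_0^{\otimes N}\geq\log\max\|\Delta_\ell\|-C\ell N .
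\]
By \eqref{eq compare} and Theorem \ref{th BB} with $u=0$, there is $C'$ independent of $\ell$ such that
\begin{equation}\label{eq model}
\lim_{n\to\infty}\Psi_{\ell,n}(F_0)=\int\phi_\ell\,d\eta_0^{\otimes N}\geq-C'.
\end{equation}

\medskip
\textbf{Step 4.} Conclusion.
\medskip

Put $\Psi_\ell=\limsup_n\Psi_{\ell,n}$ and $\Psi=\limsup_\ell\Psi_\ell^*$. The functions $\Psi_\ell^*$ are psh and uniformly bounded above on $\Pc$. By \eqref{eq model}, $\Psi(F_0)\geq-C'$. As $\Pc$ is connected, $\Psi^*$ is psh and not identically $-\infty$ on any open subset. So the set
\[
Z=\{\Psi^*=-\infty\}\cup\{\Psi<\Psi^*\}\cup\bigcup_\ell\{\Psi_\ell<\Psi_\ell^*\}
\]
is pluripolar. Let $F\in\mathscr W\setminus Z$. By \eqref{eq conv},
\[
\limsup_{\ell\to\infty}\int\phi_\ell\,d\eta_F^{\otimes N}=\Psi^*(F)>-\infty .
\]

Let $u$ be smooth and $\omega$-psh. By Theorem \ref{th BB} and \eqref{eq compare}, as $\ell\to\infty$ we have, uniformly on $\overline U^N$,
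\[
\phi_\ell\leq\frac1N\sum_ju(z_j)-E(u)+C_U+o(1).
\]
Integrating gives $E(u)-\int u\,d\eta_F\leq C_U-\Psi^*(F)$. Hence $\eta_F=\tau\wedge\pi^*T_0^s$ has finite energy. Near $\overline U$, each of $\pi^*T_0$, $T$ and $\omega$ has the form $\omega+dd^c(\text{continuous function})$. Lemma \ref{lem transfer} completes the proof.
\end{proof}

We now pass from one trapping region to all of them.

\begin{proof}[Proof of Theorem \ref{th main}]
Fix countable bases of open sets for $\proj^k$ and for $\Hd$. Let $U$ be a trapping region for some $f$, satisfying (D) in some coordinates, with $\overline U\cap I=\emptyset$. Choose a finite union $V$ of basic open sets with $f(\overline U)\subset V\subset U$. Then choose a basic open set $W\ni f$ such that $g(\overline U)\subset V$ for all $g\in W$.

For $g\in W$, the attracting set in $U$ is $\bigcap g^n(V)$. Its attracting current is the limit of $d^{-sn}(g^n)_*S$ for any smooth positive closed $(m,m)$-form $S$ of mass $1$ with compact support in $V$. Such forms exist: regularize $g_*[J]$ by averaging over automorphisms close to the identity, and normalize. So the attracting set and the attracting current of $g$ depend only on $V$ and $g$.

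By Theorem \ref{th fixed}, the maps $g\in W$ for which the conclusion fails form a pluripolar set depending only on $(V,W)$. There are countably many such pairs, and we let $\mathscr E$ be the union of these sets. For $f\notin\mathscr E$, the probability measure $\nu$ is supported in $\A$ and charges no pluripolar set, so $\A$ is non pluripolar.
\end{proof}

\section{Thin non pluripolar attractors in higher codimension}

We apply Theorem \ref{th crit} to the higher codimensional version of the family studied in \cite{FS,R,Da}. Let $P$ be a lift of an endomorphism $f_\infty$ of $\proj^s$ of degree $d$, and let $R$ be a homogeneous polynomial of degree $d$ on $\C^{s+1}$. For $\varepsilon\in(\C^*)^m$, put
\[
f_\varepsilon[x:t]=[P(x):t_1^d+\varepsilon_1R(x):\dots:t_m^d+\varepsilon_mR(x)].
\]
If $C$ is large and $\varepsilon$ is then small, $U=\{|t|<C|\varepsilon||x|\}$ is a trapping region satisfying (D). The map $f_\varepsilon$ contracts its fibres by a factor $\lambda=O(|\varepsilon|)$, for the norm $|t|/|x|$. Let $\A_\varepsilon$ be the attracting set.

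\begin{theorem}\label{th ex}
Let $(x_{-j})_{j\geq0}$ be non zero vectors with $P(x_0)=x_0$ and $P(x_{-j-1})=x_{-j}$. Assume that:
\begin{enumerate}
\item $[x_0]$ is repelling, $[x_{-j}]\to[x_0]$, and no $[x_{-j}]$ is critical for $f_\infty$;
\item $R(x_{-j})\neq0$ for all $j\geq0$, and $R(x_{-1})^d\neq R(x_0)^d$.
\end{enumerate}
Then for all small $\varepsilon$ outside a countable union of hypersurfaces, $\A_\varepsilon$ is non pluripolar, and this persists under perturbation in $\Hd$. The Hausdorff dimension of $\A_\varepsilon$ tends to $2s$ as $\varepsilon\to0$. If $f_\infty$ is topologically mixing on $\proj^s$, then $\A_\varepsilon$ is an attractor.
\end{theorem}

\begin{proof}
Over $x_0$, the $i$-th coordinate is mapped by $t_i\mapsto t_i^d+\varepsilon_iR(x_0)$. This map has a fixed point $t_i^*=\varepsilon_iR(x_0)+O(\varepsilon_i^2)$, whose multiplier $d(t_i^*)^{d-1}$ is small, non zero, and a non constant function of $\varepsilon_i$. So $p=[x_0:t^*]$ is a saddle, and its local stable manifold is open in the fibre. Outside countably many hypersurfaces, its stable multipliers are multiplicatively independent.

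The vectors $x_{-j}$ are bounded away from $0$ and $\infty$, so the numbers $R(x_{-j})$ are too. By the contraction of the fibres, there is a unique backward orbit $[x_{-j}:t_{-j}]$ in $U$ above $([x_{-j}])$, and it tends to $p$. Its coordinates satisfy
\[
t_{i,-j}=\varepsilon_iR(x_{-j-1})+O(\varepsilon_i^2)
\]
uniformly in $j$, so they do not vanish. Going forward, we have
\[
t_{i,1}-t_i^*=\varepsilon_i^d\big(R(x_{-1})^d-R(x_0)^d\big)+O(\varepsilon_i^{d+1})\neq0 .
\]
From then on, $t_{i,j}$ stays in a disc of radius $O(\varepsilon_i^2)$ about $t_i^*$, on which $t_i\mapsto t_i^d$ is injective. So it converges to $t_i^*$ without reaching it or $0$.

We have obtained a homoclinic orbit which avoids the critical set. It is transverse, since $W^u_{loc}(p)$ is a graph over the base and the orbit in the base is not critical. The linearizing coordinates at $p$ are those of the $m$ one dimensional maps, and none of them vanishes on this orbit. Proposition \ref{prop one orbit} and Theorem \ref{th crit} give the first assertion.

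The set $\A_\varepsilon$ lies within $O(\lambda^n)$ of $f_\varepsilon^n(J)$, a variety of dimension $s$ and degree at most $d^{sn}$. By Lelong's lower bound for the volume, this variety is covered by $O(d^{sn}\lambda^{-2sn})$ balls of radius $\lambda^n$. As $\A_\varepsilon$ projects onto $\proj^s$, we get
\[
2s\leq\dim_H\A_\varepsilon\leq2s+\frac{s\log d}{\log(1/\lambda)}.
\]

Finally, each backward orbit of $f_\infty$ lifts to a unique backward orbit in $U$, continuously. So $f_\varepsilon|_{\A_\varepsilon}$ is a factor of the natural extension of $f_\infty$, as in \cite{FS,R}. It is mixing if $f_\infty$ is.
\end{proof}

\begin{ex}
The Zariski dense example of \cite[\S4]{Da} belongs to the family
\[
[z:w:t_1:t_2]\mapsto[z^2+0.1w^2:w^2:t_1^2+\varepsilon_1(z^2+zw):t_2^2+\varepsilon_2(z^2+zw)].
\]
Let $z_0=(1+\sqrt{0.6})/2$ be the repelling fixed point of $z^2+0.1$. Put $z_{-1}=-z_0$ and $z_{-2}=i\sqrt{z_0+0.1}$, and continue with the branch of $\sqrt{z-0.1}$ which preserves the upper half-plane. By the Denjoy--Wolff theorem, $z_{-j}\to z_0$. The orbit avoids $0$ and $-1$, and $R=z^2+z$ takes the values $-0.1$ at $z_{-1}$ and $2z_0-0.1>1$ at $z_0$. So Theorem \ref{th ex} applies with $x_{-j}=(z_{-j},1)$. The attracting set is non pluripolar for all small $(\varepsilon_1,\varepsilon_2)$ outside countably many curves. Some curves must be removed: when $\varepsilon_1=\varepsilon_2$, it lies in $\{t_1=t_2\}$.
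\end{ex}

\begin{ex}
Take an iterate of a Lattès map of $\proj^1$ having $s$ distinct repelling fixed points outside its postcritical set. Let $f_\infty$ be its $s$-th symmetric power, a topologically mixing endomorphism of $\proj^s$. Move the first fixed point along a non constant homoclinic orbit and keep the others fixed. This gives a sequence satisfying (1) with $[x_{-1}]\neq[x_0]$, and a generic $R$ then satisfies (2). Hence, for all $1\leq s\leq k-1$, there are non pluripolar attractors of dimension $s$ in $\proj^k$ whose Hausdorff dimension is arbitrarily close to $2s$.
\end{ex}

\section{Further remarks and open problems}

\subsection{Subfamilies}
The proof of Theorem \ref{th fixed} applies to any connected complex submanifold of $\Pc$ containing $F_0$. For instance, the maps for which $P$ does not depend on $t$ form such a submanifold, because the paths of Step 1 preserve this property. So the conclusion also holds outside a pluripolar subset of the family of maps preserving the fibration $\pi$.

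\subsection{Open questions}
The following questions are not settled here.
\begin{itemize}
\item Is every Zariski dense attractor of higher codimension non pluripolar? In view of Theorem \ref{th crit}, a central point is to decide whether an attractor can lie in a transcendental analytic hypersurface without lying in an algebraic one.
\item Does Theorem \ref{th main} hold without (D)? Our proof uses (D) in an essential way to join $f$ to the model $F_0$. By Theorem \ref{th crit}, a positive answer to the next question would at least give an open and dense set of parameters.
\item In a family with a common trapping region of positive dimension, do the maps having a saddle in general position in that region form a dense set?
\end{itemize}

\begin{thebibliography}{BBGZ}
\bibitem[BD]{BD} E. Bedford, J. Diller, Energy and invariant measures for birational surface maps, \emph{Duke Math. J.} 128 (2005).
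\bibitem[BT]{BT} E. Bedford, B.A. Taylor, A new capacity for plurisubharmonic functions, \emph{Acta Math.} 149 (1982).
\bibitem[BB]{BB} R. Berman, S. Boucksom, Growth of balls of holomorphic sections and energy at equilibrium, \emph{Invent. Math.} 181 (2010).
\bibitem[BBGZ]{BBGZ} R. Berman, S. Boucksom, V. Guedj, A. Zeriahi, A variational approach to complex Monge--Ampère equations, \emph{Publ. Math. IHÉS} 117 (2013).
\bibitem[BH]{BH} F. Bianchi, Y.M. He, Large entropy implies Hölder regularity on large sets, arXiv:2611.23490.
\bibitem[BL]{BL} T. Bloom, N. Levenberg, Pluripotential energy, arXiv:1007.2391.
\bibitem[Da]{Da} S. Daurat, On the size of attractors in $\proj^k$, arXiv:1304.0991.
\bibitem[DT]{DT} S. Daurat, J. Taflin, Codimension one attracting sets in $\proj^k(\C)$, arXiv:1501.04421.
\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.
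\bibitem[dTV]{dTV} H. de Thélin, G. Vigny, Entropy of meromorphic maps and dynamics of birational maps, arXiv:0806.4284.
\bibitem[Di]{Di} T.C. Dinh, Attracting current and equilibrium measure for attractors on $\proj^k$, \emph{J. Geom. Anal.} 17 (2007).
\bibitem[DS]{DS} T.C. Dinh, N. Sibony, Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings, Lecture Notes in Math. 1998, Springer, 2010.
\bibitem[Fa]{Fa} N. Fakhruddin, The algebraic dynamics of generic endomorphisms of $\proj^n$, \emph{Algebra Number Theory} 8 (2014).
\bibitem[FS]{FS} J.E. Forn\ae ss, N. Sibony, Dynamics of $\proj^2$ (examples), \emph{Contemp. Math.} 269 (2001).
\bibitem[FW]{FW} J.E. Forn\ae ss, B. Weickert, Attractors in $\proj^2$, \emph{MSRI Publications} 37 (1999).
\bibitem[JW]{JW} M. Jonsson, B. Weickert, A nonalgebraic attractor in $\proj^2$, \emph{Proc. Amer. Math. Soc.} 128 (2000).
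\bibitem[KH]{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.
\bibitem[R]{R} F. Rong, Attractors on $\proj^k$, arXiv:math/0510650.
\bibitem[Siu]{Siu} Y.T. Siu, Analyticity of sets associated to Lelong numbers and the extension of closed positive currents, \emph{Invent. Math.} 27 (1974).
\bibitem[T1]{T1} J. Taflin, Attracting currents and equilibrium measures for quasi-attractors of $\proj^k$, arXiv:1609.00605.
\bibitem[T2]{T2} J. Taflin, Blenders near polynomial product maps of $\C^2$, arXiv:1702.02115.
\bibitem[Y]{Y} H. Yamaguchi, Sur une uniformité des surfaces constantes d'une fonction entière de deux variables complexes, \emph{J. Math. Kyoto Univ.} 13 (1973).
\end{thebibliography}

\end{document}
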